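# Entanglement Purification with Bounded Quantum Memory: Fundamental Limits, Protocols, and Research Directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entanglement purification lets a quantum network trade many noisy pairs for one accurate pair. With unlimited memory, infidelity $\epsilon$ costs $\Theta(L)$ raw pairs, where $L=\ln(1/\epsilon)$. However, network nodes hold few qubits, and the known lower bounds do not depend on memory size. A nearly linear cost has even been claimed with only $O(\log^* L)$ qubits. This paper proves that small memories force a superlinear cost. Every adaptive two-way protocol with $M$ memory qubits per node consumes $\Omega(4^{-M}L^{3/2}/\sqrt{\log L})$ Werner pairs in expectation. As a result, $\Theta(\log\log(1/\epsilon))$ qubits are necessary and sufficient for cost $L^{1+\gamma}$, for every fixed $0<\gamma<1/2$. For stabilizer protocols we prove the stronger bound $\Omega(4^{-M}L^2)$ and show that the exponent 2 is optimal. Furthermore, for any fixed $M\ge2$, the best order of error suppression obtainable from $n$ pairs is $\Theta(\sqrt n)$.

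## I. Introduction

During the last three decades, entanglement has become the basic resource of quantum communication and distributed quantum computing. However, channels deliver only noisy entangled pairs. Entanglement purification repairs them by local operations and classical communication (LOCC), and it spends two scarce resources in doing so: raw pairs and quantum memory.

The survey of Li *et al.* [1] discusses both resources. Among its research directions is purification management, i.e., meeting a fidelity requirement with as few pairs as possible. It gives the fidelity recursions of particular schemes, but no limit that applies to all of them. We establish such limits for a link whose nodes have bounded memory.

### A. Motivation

Several works bear on the relation between accuracy, memory, and the number of raw pairs.

- [2], [3] introduce recurrence and code-based purification, and [4] saves memory by nested pumping.
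- [5], [6] prove that $\Omega(L)$ copies of a full-rank state are necessary, even for probabilistic protocols. Codes of linear distance attain this bound when memory is unlimited.
- [7], the closest work, reaches infidelity $\epsilon$ with $O(\log^* L)$ qubits and states a cost of $\tilde O(L)$ pairs.
- [8] attains a constant cost per output pair by producing many pairs at once, with memory quasi-polynomial in $L$.
- [9], [10] design and classify protocols for very small registers.
- [11] shows that error-detecting codes built from a translation-invariant injective matrix product state (MPS) of constant bond dimension have constant distance. General purification protocols have neither translation invariance nor injectivity.

Nevertheless, none of these works shows that a small memory raises the cost of a pair beyond $\Theta(L)$. **Table I** compares them with this paper.

**TABLE I. Comparison with related work**

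| Refs | Protocols | Memory | Raw pairs for one output |
|---|---|---|---|
| [5], [6] | All LOCC | Any | $\Omega(L)$ |
| [7] | One construction | $O(\log^* L)$ | $\tilde O(L)$ claimed (see Section IV-D) |
| **This paper** | All LOCC | $M$ | $\Omega(4^{-M}L^{3/2}/\sqrt{\log L})$ |
| **This paper** | All stabilizer | $M$ | $\Omega(4^{-M}L^{2})$ |
| **This paper** | All stabilizer | $c_1\log^*L\le M\le\ln L$ | $L^2\,2^{-\Theta(M)}$ |

### B. Contributions

The contributions are the following.

1) We prove what is, to our knowledge, the first superlinear lower bound on the cost of purification with bounded memory. It covers arbitrary local operations, two-way communication, restarts, and unlimited classical memory (Theorem 3).

2) We determine, up to a constant factor, the memory needed for nearly optimal cost (Theorem 4). This rules out the nearly linear cost stated in [7].

3) We show that the optimal cost of stabilizer protocols is quadratic in $L$ for small memories, and that the saving from additional memory is exponential in $M$ (Theorems 2 and 4).

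4) We determine the optimal order of error suppression for constant memory (Theorem 1). The same argument bounds the distance of MPS codes without assuming injectivity or translation invariance.

The lower bounds are the new part. The matching protocols use the ideas of [3], [4], [7], [14], and we derive their costs for completeness. Our proofs split the input into two correctable parts and then appeal to no-cloning, as is done for geometrically local codes [12]. The square root that results is reminiscent of the length–width inequality for relay networks [13].

### C. Paper Organization

We proceed through four questions.

**QS1.** What is a protocol with bounded memory (Section II)?

**QS2.** Which tools limit such protocols, and which tools build them (Section III)?

**QS3.** How many pairs and how much memory are required (Section IV)?

**QS4.** What remains open (Section V)?

Section VI concludes the paper.

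## II. Preliminaries of Bounded-Memory Purification

This section defines the protocols and their cost. Then it introduces the notation for a single run and recalls the linear lower bound.

### A. Protocols

**Raw Pairs.** Alice and Bob receive independent Werner pairs of fidelity $F\in(1/2,1)$. Each pair is in the Bell state $\Phi_0=(|00\rangle+|11\rangle)/\sqrt2$ with probability $F$, and in each other Bell state with probability $q=(1-F)/3$. Implicit constants may depend on $F$, but not on $M$ or $\epsilon$.

**Memory.** Each node has $M\ge1$ noiseless qubits, initially all zero. We write
$$D=2^M,\qquad H=\mathbb C^D\otimes\mathbb C^D,\qquad w=\dim H=4^M .$$
In $\mathbb C^D$, the vector $|i\rangle$ for $i\in\{0,1\}$ has first qubit $i$ and all other qubits zero. The target is $\Phi=(|00\rangle+|11\rangle)/\sqrt2\in H$, and $\Pi=I-|\Phi\rangle\langle\Phi|$.

**Rounds.** One raw pair arrives in each round. The nodes then apply any LOCC instrument with countably many outcomes, which may depend on all earlier outcomes. Scratch space within a round is unlimited, but only $M$ qubits per node survive to the next round.

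After a round, the nodes may stop and output their first qubits, resetting the others. Restarts are part of the protocol. For the analysis, a stopped protocol continues by measuring and discarding the arriving pairs.

**Cost.** The cost $\bar n$ is the expected number of rounds before stopping. We write $N(M,\epsilon)$ for the infimum of $\bar n$ over protocols whose output has infidelity at most $\epsilon$.

A *stabilizer protocol* uses only $|0\rangle$ ancillas, local Clifford gates, local Pauli measurements, and adaptive randomized classical control. The corresponding infimum is $N_{\rm stab}(M,\epsilon)$.

### B. Transcripts and Error Patterns

We refine the outcomes so that each has a single product Kraus operator. The nodes ignore the refinement. A *transcript* $\tau$ lists the outcomes.

Along $\tau$, any stretch of consecutive rounds acts by a product operator $A\otimes B$. For an input vector $\zeta$ on the pairs of that stretch, define an operator on $H$ by
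$$K(\zeta)u=(A\otimes B)(u\otimes\zeta).$$
Summing over the outcomes of the stretch, with the earlier outcomes fixed, gives
$$\sum K(\zeta)^\dagger K(\zeta)=\|\zeta\|^2 I. \tag{1}$$

A *pattern* $e$ specifies a Bell state for each of the first $n$ pairs. It has probability $p(e)$ and input vector $\Phi_e$. Let $v(\tau,e)=K(\Phi_e)|00\rangle$ be the unnormalized memory state after these rounds. The run $(\tau,e)$ has probability $p(e)\|v(\tau,e)\|^2$, and
$$\sum_{\tau\text{ stopped}}\ \sum_e p(e)\,\|\Pi v(\tau,e)\|^2\le\epsilon . \tag{2}$$

**The Linear Bound.** We will need the following form of the bound in [5], [6]. Take $n=\lfloor2\bar n\rfloor$, so that the protocol has stopped with probability at least $1/2$. For each $\tau$, the operator $\sum_e|v(\tau,e)\rangle\langle v(\tau,e)|$ is a product operator. Hence at least half of its trace lies in the range of $\Pi$. Since $q^n\le p(e)\le1$, Eq. (2) gives $\epsilon\ge q^n/4$, that is,
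$$L\le\ln4+2\bar n\ln(1/q). \tag{3}$$

## III. Enabling Techniques

This section first develops a no-cloning inequality for a single transcript. Then it shows that bounded memory always admits a short harmful error. Finally, it describes the stages of the matching protocols. We write $\|\cdot\|$ for the Euclidean or operator norm, and $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

### A. Crossed Operators

Let $E_1,\dots,E_w$ be the matrix units on $\mathbb C^D$. Expand an operator on $H$ as $T=\sum_{r,s}t(r,s)E_r\otimes E_s$. A *crossing* of $T$ is the product of one column and one row of this expansion:
$$T^{[r,s]}=\Big(\sum_{r'}t(r',s)E_{r'}\Big)\otimes\Big(\sum_{s'}t(r,s')E_{s'}\Big).$$
Crossings have two useful descriptions.

**Crossings as Faulty Inputs.** Suppose $T=K(\xi)/c$, where $\|\xi\|=1$ and $c>0$. Then every crossing of $T$ has the form
$$K(\zeta)/c,\qquad \|\zeta\|\le\|A\|_2\|B\|_2/c. \tag{4}$$

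To see this, put $\alpha(x)=A(\,\cdot\otimes x)$ and $\beta(y)=B(\,\cdot\otimes y)$, so that $K(\xi)=(\alpha\otimes\beta)\xi$. Each matrix entry of $\beta(y)$ is a linear functional of $y$ of norm at most $\|B\|_2$. Hence a column of $K(\xi)$ equals $\alpha(x)$ for some $x$ with $\|x\|\le\|B\|_2$. Likewise, a row equals $\beta(y)$ with $\|y\|\le\|A\|_2$. Take $\zeta=x\otimes y/c$.

**Crossings as Two Copies.** Let $H'$ be a second copy of $H$, with factors $A'$ and $B'$. Define $\tilde T$ on $H\otimes H'$ by applying $T$ to $AB'$ and $T$ to $A'B$. In the standard basis of $H'$, the $w^2$ operator-valued entries of $\tilde T$ are exactly the crossings of $T$. Moreover,
$$\widetilde{ST}=\tilde S\,\tilde T,\qquad \|\tilde T\|=\|T\|^2. \tag{5}$$

### B. A No-Cloning Inequality

The next lemma says that the inputs cannot be divided into two parts on each of which all faults are harmless. Alice's and Bob's operators need not be related in any way.

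**Lemma 1.** *Let $T_1,\dots,T_W$ be operators on $H$, let $v=T_W\cdots T_1|00\rangle$, and let $\Lambda\ge\prod_l\max(w,\|T_l\|_2)$. Fix $Z\subseteq\{1,\dots,W\}$. Consider the vectors $u$ obtained from $v$ by replacing either all $T_l$ with $l\in Z$, or all $T_l$ with $l\notin Z$, by crossings. If each of them satisfies $\|\Pi u\|\le\delta$, then*
$$|\langle00|v\rangle|^3\le3\Lambda^{11}\delta .$$

*Proof.* Let $t_l$ be the coefficient matrix of $T_l$, and put
$$\mathsf Y=\Big(\bigotimes_{l\notin Z}t_l\Big)^{T},\qquad \mathsf Z=\bigotimes_{l\in Z}t_l .$$
For $i\in\{0,1\}$, define $C_i[x,z]=\langle i|E_{r_W}\cdots E_{r_1}|0\rangle$. Here $x$ collects the indices $r_l$ with $l\notin Z$, and $z$ collects the others. These matrices all have dimensions and operator norms at most $\Lambda$.

Expanding the products gives three facts.

1) We have $\langle ii|v\rangle=\operatorname{tr}P_i$, where $P_i=\mathsf YC_i\mathsf ZC_i^T$.

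2) The amplitudes $\langle ij|u\rangle$ for the crossings outside $Z$ are the entries of $U_{ij}=\mathsf YC_i\mathsf ZC_j^T\mathsf Y$.

3) The amplitudes $\langle ij|u\rangle$ for the crossings inside $Z$ are the entries of $V_{ij}=\mathsf ZC_j^T\mathsf YC_i\mathsf Z$.

The vectors $|10\rangle$ and $(|00\rangle-|11\rangle)/\sqrt2$ are orthogonal to $\Phi$. Therefore
$$\|V_{10}\|\le\Lambda\delta,\qquad \|U_{00}-U_{11}\|\le\sqrt2\,\Lambda\delta .$$

Put $J=C_0\mathsf ZC_0^T$. Since $P_0=\mathsf YJ$, $U_{ii}=P_i\mathsf Y$, and $P_0P_1=\mathsf YC_0V_{10}C_1^T$, we have
$$P_0^3=P_0(U_{00}-U_{11})J+\mathsf YC_0V_{10}C_1^TP_0 .$$
Each term contains seven further factors of norm at most $\Lambda$, so $\|P_0^3\|\le3\Lambda^8\delta$. Finally, $P_0$ has at most $\Lambda$ eigenvalues, each of modulus at most $\|P_0^3\|^{1/3}$. ∎

### C. Short Harmful Errors

**Lemma 2.** *Let $\tau$ be a transcript of $n$ rounds, and suppose $v(\tau,e)\ne0$. Then some pattern $e'$ differs from $e$ in at most $k=\lfloor\sqrt{wn}\rfloor$ positions and satisfies $\Pi v(\tau,e')\ne0$.*

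*Proof.* Suppose not. Let $K_t$ describe round $t$, and put $T_t=K_t(\Phi_{e_t})$. Let $S_t(a)\subseteq H$ be the span of the states after $t$ rounds, over all patterns that differ from $e$ in at most $a$ positions. Since the Bell states form a basis, for every $\zeta$,
$$T_tS_{t-1}(a)\subseteq S_t(a),\qquad K_t(\zeta)S_{t-1}(a)\subseteq S_t(a+1).$$

Say that round $t$ *obstructs* level $a$ if $S_t(a)\ne S_t(a+1)$. These subspaces increase with $a$, so each round obstructs at most $w$ levels. Hence, for some $a\in\{0,\dots,k\}$, the set $Z$ of obstructing rounds satisfies
$$|Z|\le\frac{wn}{k+1}<k+1 .$$

By (4), each crossing of $T_t$ is an operator $K_t(\zeta)$. Crossing every round outside $Z$ therefore gives a vector of $S_n(a)$. Crossing every round in $Z$ gives a vector of $S_n(|Z|)$. Both subspaces lie in $S_n(k)$, which by assumption lies in $\mathbb C\Phi$.

Lemma 1 with $\delta=0$ now gives $\langle00|v(\tau,e)\rangle=0$. This is impossible, because $v(\tau,e)$ is a nonzero multiple of $\Phi$. ∎

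**MPS Codes.** The proof uses neither (1) nor the fact that $D$ is a power of two. Let $V$ encode one qubit into $n$ qubits as an MPS of bond dimension $D\ge2$, with the logical index on the last bond. Take $A=V^\dagger$ and $B=V^T$. A Pauli error $\sigma$ then yields a multiple of $(V^\dagger\sigma V\otimes I)\Phi$. Thus every such code has distance at most $D\sqrt n$.

### D. Purification Stages

A $(\mu,c,h)$ *source* is a stabilizer protocol that uses at most $\mu$ qubits per node, has cost at most $c$, and outputs a Bell-diagonal pair of infidelity at most $\exp(-h)$. For any constant $h$, the recurrence protocol [2] gives a source with constant $\mu$ and $c$.

**Lemma 3.** *Let a $(\mu,c,h)$ source and a $[[b,1,d]]$ stabilizer code be given, with $\exp(h)\ge4b^2$. Then there is a $(\mu+b,\,2bc,\,dh/2)$ source. For the $[[d^2,1,d]]$ Shor code, $\mu+2$ qubits suffice.*

*Proof.* The nodes draw $b$ pairs and compare their syndromes. They decode if no error is detected and restart otherwise [3]. Let $\eta=\exp(-h)$. An attempt succeeds with probability at least $1-b\eta\ge1/2$, so the cost is at most $2bc$. An undetected logical error needs at least $d$ faulty pairs. Hence the output infidelity is at most
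$$2\binom bd\eta^d\le(2b\eta)^d\le\eta^{d/2}.$$

For the Shor code [14], the checks can be performed by two levels of pumping, as in [4], [7].

1) To form a *row*, keep one pair and check its bit flip against $d-1$ further pairs, one at a time.

2) Keep the output of one row and check its phase flip against the outputs of $d-1$ further rows.

A row passes exactly when its pairs have equal bit flips. Its output carries that bit flip and the parity of their phase flips. The second step acts in the same way with the two kinds of flip exchanged. Thus an undetected error needs either a completely flipped row or a fault in every row. Only two pairs are stored while the source runs. ∎

We also use a $[[20g,1,2g]]$ code for integers $g\ge2$. Its existence follows from the Gilbert–Varshamov argument [15]. For $b=20g$, there are at most $2^{0.63b}$ Pauli operators of weight below $b/10$. Each nonidentity one commutes with a random stabilizer group of rank $b-1$ with probability below $2^{1-b}$. The resulting *code stage* multiplies $h$ by $g$, multiplies the cost by $40g$, and adds $20g$ qubits.

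## IV. Limits of Bounded-Memory Purification

This section treats three settings in increasing order of difficulty: vanishing noise, stabilizer protocols at fixed noise, and arbitrary protocols at fixed noise. Then it compares the lower bounds with the protocols above.

### A. Order of Error Suppression

Consider a fixed protocol that runs for $n$ rounds and then accepts or rejects, with positive acceptance probability. It has *order* $d$ if its infidelity, conditioned on acceptance, is $O((1-F)^d)$ as $F\to1$.

**Theorem 1.** *Every such LOCC protocol with $M$ memory qubits has order at most $2^M\sqrt n$. Order $\lfloor\sqrt n\rfloor$ is attainable with $M=2$.*

*Proof.* Let $j$ be the least number of faulty pairs in a pattern $e$ for which some accepting transcript has $v(\tau,e)\ne0$. The acceptance probability is $\Theta((1-F)^j)$. By Lemma 2, a pattern with at most $j+2^M\sqrt n$ faults contributes positively to the error. Dividing gives the upper bound.

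For attainability, apply one attempt of the Shor stage directly to raw pairs. It stores two qubits per node between rounds. ∎

### B. Stabilizer Protocols

At fixed noise, a harmful error matters only if its amplitude is not too small. For stabilizer protocols, all nonzero amplitudes along a transcript have the same size.

**Theorem 2.** *For $\epsilon<1/8$,*
$$N_{\rm stab}(M,\epsilon)\ \ge\ \frac{(L-\ln8)^2}{2\cdot4^M\ln^2(1/q)} .$$

*Proof.* Take $n=\lfloor2\bar n\rfloor$ and $k=\lfloor2^M\sqrt n\rfloor$, and fix a stopped transcript $\tau$. We identify patterns with vectors in $\mathbb F_2^{2n}$.

1) *Stabilizer form.* Defer all measurements, and regard discarded qubits as measured. Then, up to a scalar independent of $x$,
$$v(\tau,x)=\langle s|\Psi_x\rangle,\qquad \Psi_x=U(\Phi_x\otimes|0\cdots0\rangle).$$
Here $U$ is a Clifford unitary, and $\langle s|$ projects every qubit except the two outputs onto a computational basis state.

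Each nonzero $v(\tau,x)$ is thus proportional to a stabilizer state. Call $x$ *good* if this state is $\Phi$, and *bad* otherwise. A bad pattern has infidelity at least $1/2$.

2) *Translating a fault.* Suppose some pattern $e$ is good. Lemma 2 gives a bad pattern $e+f$, where $f$ affects at most $k$ pairs. Conjugation by $U$ turns $f$ into a Pauli operator $P_1\otimes Q_1$, with $P_1$ acting on the outputs.

Both $s$ and its shift by the $X$-part of $Q_1$ are possible outcomes on $\Psi_e$. The computational-basis support of a stabilizer state is a coset of the space of $X$-parts of its stabilizer. Hence $\Psi_e$ has a stabilizer element $P_2\otimes Q_2$ for which $Q_1Q_2$ is diagonal.

All the states $\Psi_x$ have the same stabilizer up to signs. Therefore, for every $x$, the vector $v(\tau,x+f)$ equals $P_1P_2\,v(\tau,x)$ up to a phase.

3) *Comparing probabilities.* The map $x\mapsto x+f$ consequently sends every good pattern to a bad pattern with the same norm. Also $p(x+f)\ge q^kp(x)$. It follows that
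$$\Pr[\tau,\text{bad}]\ge\tfrac12q^k\Pr[\tau].$$
This inequality also holds if no pattern is good.

The stopped transcripts have total probability at least $1/2$, so $\epsilon\ge q^k/8$. Substituting $k\le2^M\sqrt{2\bar n}$ completes the proof. ∎

### C. Arbitrary LOCC Protocols

For general operations, the error supplied by Lemma 2 may have an extremely small amplitude. We therefore replace the subspaces $S_t(a)$ by ellipsoids and control the error made in rounding them.

**Theorem 3.** *There is a constant $c>0$, depending only on $F$, such that for all $M\ge1$ and $\epsilon\le10^{-3}$,*
$$N(M,\epsilon)\ \ge\ c\,\frac{L^{3/2}}{4^M\sqrt{\ln L}} .$$

*Proof.* Consider $m$ blocks of $\ell$ rounds each, where $\ell m\ge4\bar n$. Both integers will be chosen at the end. Put
$$\kappa=3mw,\quad k=\big\lceil\sqrt{3wm}\,\big\rceil,\quad \Lambda=\kappa^{3k},\quad R=\Lambda^{14}q^{-\ell},\quad \lambda=q^\ell/m .$$
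Note that $k\ge4$ and $\Lambda\ge\kappa^{12}$. Let $\Delta(e,e')$ count the blocks in which two patterns differ.

**Step 1) Selecting a Typical Run.** For a run $(\tau,e)$ of positive probability, let $v_j(\tau,e)$ be the state after $j$ blocks. Let $K_j$, $A_j$, and $B_j$ describe block $j$. Define
$$c_j=\frac{\|v_j(\tau,e)\|}{\|v_{j-1}(\tau,e)\|},\qquad T_j=K_j(\Phi_{e_j})/c_j .$$
We claim that some run satisfies all of the following:

(a) $\|T_j\cdots T_i\|_2\le\kappa$ for all $i\le j$;

(b) $\|A_j\|_2\|B_j\|_2/c_j\le2^\ell\kappa$ for all $j$;

(c) $\sum_{e'}\lambda^{\Delta(e,e')}\|\Pi v(\tau,e')\|^2\le25\epsilon\,\|v(\tau,e)\|^2$.

Draw the run from its actual distribution. Given $e$ and the earlier outcomes, the outcomes of blocks $i,\dots,j$ have probability $(c_i\cdots c_j)^2$. Hence (1) gives
$$\mathbb E\|T_j\cdots T_i\|_2^2\le w .$$
Summing (1) over a basis of inputs to block $j$ similarly gives
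$$\mathbb E\big[\|A_j\|_2^2\|B_j\|_2^2/c_j^2\big]\le4^\ell w .$$
By Markov's inequality and a union bound, each of (a) and (b) fails with probability at most $m^2w/\kappa^2\le1/36$.

Every pattern on one block has probability at least $q^\ell$. Therefore
$$\sum_ep(e)\lambda^{\Delta(e,e')}\le(1+1/m)^mp(e')\le3p(e').$$
Divide the left side of (c) by $\|v(\tau,e)\|^2$ and multiply it by the indicator that the run has stopped. By (2), the result has expectation at most $3\epsilon$. So the probability of stopping while violating (c) is at most $3/25$. The probability of not stopping is at most $1/4$. These four probabilities sum to less than one, which proves the claim.

Fix such a run. The unit vector $v=T_m\cdots T_1|00\rangle$ satisfies $\|\Pi v\|\le5\sqrt\epsilon<0.16$. In particular,
$$|\langle00|v\rangle|\ge1/2. \tag{6}$$

**Step 2) Measuring the Cost of a State.** Let $G_j$ be the matrix with columns
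$$\lambda^{\Delta(e,e')/2}\,\frac{v_j(\tau,e')}{\|v_j(\tau,e)\|},$$
indexed by the patterns $e'$ on the first $j$ blocks. For $u$ in its range, define $|u|_j=\min\{\|y\|:G_jy=u\}$. Expanding inputs in the Bell basis gives
$$|T_ju|_j\le|u|_{j-1},\qquad |K_j(\zeta)u/c_j|_j\le\lambda^{-1/2}\|\zeta\|\,|u|_{j-1}. \tag{7}$$
Condition (c) gives
$$\|\Pi u\|\le5\sqrt\epsilon\,|u|_m. \tag{8}$$

Extend these norms to $H\otimes H'$ using $G_j\otimes I$. The entries of the $w\times w$ block matrix $\tilde T_j$ are crossings. By (4), (b), and (7),
$$|\tilde T_ju|_j\le w\,2^\ell\kappa\,\lambda^{-1/2}|u|_{j-1}\le R\,|u|_{j-1}. \tag{9}$$
The last inequality uses $w\kappa\sqrt m\le\Lambda$ and $q<1/4$.

If $s_i$ are the nonzero singular values of $G_j$, then
$$|u|_j^2=\sum_i\|u^{(i)}\|^2/s_i^2, \tag{10}$$
where $u^{(i)}$ is the component of $u$ along the $i$-th left singular vector.

**Step 3) Choosing a Partition.** Say that block $j$ *obstructs* the integer $a$ if $G_j$ has a singular value in $(R^{-a-3},R^{-a})$. Each block obstructs at most $3w$ integers. Hence, for some $a\in\{0,\dots,k-1\}$, the set $Z$ of obstructing blocks has size at most $3wm/k\le k$.

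Divide $\{1,\dots,m\}$ into maximal intervals that lie inside or outside $Z$. There are $W\le2k+1\le3k$ of them. We apply Lemma 1 to the $W$ products of the $T_j$ over these intervals. By (a), our value of $\Lambda$ is admissible.

Let $u$ be one of the crossed vectors in that lemma. By (5), it can be generated one block at a time:
$$u\otimes|00\rangle=O_m\cdots O_1u_0,\qquad u_0=|00\rangle\otimes|00\rangle .$$
Here $O_j=T_j\otimes I$ on uncrossed intervals and $O_j=\tilde T_j$ on crossed intervals. At the two ends of a crossed interval, we also include in $O_j$ the matrix units on $H'$ that select the crossing and return $H'$ to $|00\rangle$. These matrix units increase neither $\|\cdot\|$ nor $|\cdot|_j$.

Any product of consecutive $O_j$ meets at most $W$ intervals. By (a) and (5), its operator norm is at most
$$\kappa^{2W}\le\Lambda^2. \tag{11}$$

**Step 4) Crossing Inside $Z$.** In this case at most $k$ blocks are crossed. Eqs. (7) and (9) give $|u|_m\le R^k$, and so $\|\Pi u\|\le5\sqrt\epsilon R^k$.

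**Step 5) Crossing Outside $Z$.** In this case we round after each crossed block. Define
$$u_j=O_ju_{j-1}-r_j .$$
For $j\in Z$, take $r_j=0$. For $j\notin Z$, take $r_j$ to be the component of $O_ju_{j-1}$ along singular values smaller than $R^{-a}$. Unrolling the recursion gives
$$u_j=O_j\cdots O_1u_0-\sum_{i\le j}O_j\cdots O_{i+1}r_i. \tag{12}$$

We show by induction that $\|r_j\|\le1/R$ and $|u_j|_j\le R^{a+1}$. Initially $|u_0|_0=1$. For $j\in Z$, the claim follows from (7).

For $j\notin Z$, Eq. (9) gives $|O_ju_{j-1}|_j\le R^{a+2}$. Block $j$ does not obstruct $a$, so every singular value involved in $r_j$ is at most $R^{-a-3}$. By (10), $\|r_j\|\le1/R$. Next, (11) and (12) give
$$\|u_j\|\le\Lambda^2(1+m/R)\le R .$$
The vector $u_j$ involves only singular values of at least $R^{-a}$. Hence (10) gives $|u_j|_j\le R^{a+1}$, which completes the induction.

Combining (8), (11), and (12), and using $a+1\le k$, we obtain
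$$\|\Pi u\|\le5\sqrt\epsilon R^k+\frac{m\Lambda^2}{R}\le5\sqrt\epsilon R^k+\frac1{48\Lambda^{11}}. \tag{13}$$

**Step 6) Applying No-Cloning.** The bound (13) now holds for both kinds of crossed vector. By (6) and Lemma 1, its right side is at least $1/(24\Lambda^{11})$. Since $240\Lambda^{11}\le R$, it follows that $\sqrt\epsilon\ge R^{-k-1}$. Equivalently,
$$L\le2(k+1)\big(42k\ln\kappa+\ell\ln(1/q)\big). \tag{14}$$

Finally, put $\nu=w\bar n\ge4$ and $\ell=\lceil(\nu\ln^2\nu)^{1/3}\rceil$. If $\ell>4\bar n$, then (3) gives $L=O(\ell)$. Otherwise take $m=\lceil4\bar n/\ell\rceil\le8\bar n/\ell$. Then $k=O(\sqrt{\nu/\ell})$ and $\ln\kappa=O(\ln\nu)$, so (14) gives
$$L=O\Big(\frac{\nu\ln\nu}{\ell}+\sqrt{\nu\ell}\Big).$$
In both cases $L=O(\nu^{2/3}\ln^{1/3}\nu)$. Hence $\nu=\Omega(L^{3/2}/\sqrt{\ln L})$, as claimed. ∎

### D. Memory Requirements

**Theorem 4.** *The following statements hold as $\epsilon\to0$.*

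*1) For every fixed $0<\gamma<1/2$, the least $M$ with $N(M,\epsilon)\le L^{1+\gamma}$ is $\Theta(\log L)$, with constants depending on $\gamma$.*

*2) There is a constant $c_1$ such that $N_{\rm stab}(M,\epsilon)=L^2\,2^{-\Theta(M)}$ whenever $c_1\log^*L\le M\le\ln L$. In particular, $N_{\rm stab}(M,\epsilon)=L^{2-o(1)}$ if also $M=o(\log L)$.*

*Proof.* 1) By Theorem 3, a cost of at most $L^{1+\gamma}$ requires
$$M\ge\Big(\frac14-\frac\gamma2-o(1)\Big)\log_2L .$$
Conversely, fix $g$ with $\log_g40<\gamma$. Apply $\lceil\log_gL\rceil$ code stages to a constant-cost source that is accurate enough for Lemma 3. This uses $O(\log L)$ qubits and $O(L^{1+\log_g40})$ pairs.

2) Theorem 2 gives the lower bound. For the upper bound, we first reach a given exponent $h_0>20$ by Shor stages.

Define $h_{i+1}=5\ln h_i$, and stop at the first index $s$ with $h_s\le20$. Then $s=O(\log^*h_0)$. For $i<s$, let
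$$d_i=\lceil2h_i/h_{i+1}\rceil\le3h_i/h_{i+1}\le h_i .$$
Since $4d_i^4\le h_i^5=\exp(h_{i+1})$, Lemma 3 raises the exponent from $h_{i+1}$ to $h_i$. This adds two qubits and multiplies the cost by at most $18(h_i/h_{i+1})^2$. Starting from a source with exponent 20, we obtain a
$$\big(2s+O(1),\ O(18^sh_0^2),\ h_0\big)$$
source.

Now take $j=\lfloor M/3200\rfloor$ and $h_0=L/80^j$. Because $M\le\ln L$, the exponent $h_0$ tends to infinity. Append $j$ code stages with $g=80$. They use at most $M/2$ qubits and raise the exponent to $L$. The total cost is
$$O\big(18^sh_0^2\,3200^j\big)=O\big(18^sL^22^{-j}\big).$$
If $c_1$ is sufficiently large, the Shor stages fit in the remaining memory and the cost is at most $L^22^{-M/6400}$. ∎

**Comparison with Tetrationally Compact Purification.** The storage bound in [7] is correct, and the Shor stages above reproduce it. Its time analysis, however, assigns to each stage a cost linear in the factor by which the error exponent grows. In fact, two consecutive stages are needed to raise the exponent of all error types, and their repetition counts multiply. The construction is a stabilizer protocol, so Theorem 2 forces a cost of at least $L^{2-o(1)}$. By Theorem 3, no other LOCC protocol attains a nearly linear cost with that much storage.

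As an illustration, [7] reaches $\epsilon=10^{-10^{27}}$ from $F=2/3$ with 11 qubits. Here $L\approx2.3\times10^{27}$, whereas Theorem 2 requires more than $10^{47}$ raw pairs.

In summary, very small memories permit extremely accurate purification. Doing so with a nearly optimal number of pairs requires memory of order $\log\log(1/\epsilon)$.

## V. Challenges and Research Directions

This section states what the preceding results leave unresolved.

**The General Exponent.** For $c_1\log^*L\le M=o(\log L)$, the cost over all LOCC protocols lies between $L^{3/2-o(1)}$ and $L^2$. We have not closed this gap. The loss in our proof comes from Lemma 1 and Eq. (11), which pay a factor for every interval of the partition.

**Amortized Cost.** Our bounds concern one pair produced from unentangled memories. They do not bound the average cost in a long stream of outputs. That setting, studied in [8], can share work between outputs and retain purified entanglement.

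**Dependence on Memory.** Theorem 4 identifies the dependence $2^{-\Theta(M)}$ for stabilizer protocols, but leaves a wide gap in the constant in the exponent. The results are asymptotic and are not tuned to present fidelity targets.

**Imperfect Hardware.** Noisy gates and memories can be simulated by ideal ones, so Theorem 3 also applies to them. The matching protocols assume noiseless local operations.

## VI. Conclusion

In this paper, we gave a quantitative answer to the purification management question of [1] for a link with bounded memory. We showed that every LOCC protocol with $o(\log L)$ memory qubits consumes at least $L^{3/2-o(1)}$ raw pairs, and that stabilizer protocols consume at least $L^{2-o(1)}$. The latter exponent is optimal. Furthermore, $\Theta(\log\log(1/\epsilon))$ qubits per node are necessary and sufficient to bring the cost within any small power of the unconstrained optimum. Memory size and pair consumption must therefore be planned together when a network provisions high-fidelity links.
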